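\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\mean}{\mathsf{mean}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fat}{\mathrm{fat}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
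\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stability of bagging beyond Hilbert space:\\ sharp guarantees in curved and normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soloff, Barber and Willett showed that bagging stabilizes any algorithm with bounded outputs in a Hilbert space, at a rate that does not depend on dimension. We show that linear structure is not needed. When outputs are combined by their Fr\'echet mean, the same guarantee, with the same constant, holds in every Hadamard space, including spaces of phylogenetic trees and of covariance matrices. For subbagging we find the exact constant for any number of deleted points, and show that no other rule for combining the subsample fits has a better one. Under a positive curvature bound, stability persists up to the critical radius. For outputs in a Banach space, we determine the worst-case stability of bagging up to absolute constants for every bounded convex output set, and give a necessary and sufficient condition for it to vanish as the sample size grows.
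\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm is stable if removing a small part of its training data has little effect on its output. This property supports both generalization \citep{BE02} and reproducibility \citep{Yu13}, but many algorithms in common use lack it. Bagging \citep{Br96} is a generic remedy: the algorithm is refitted on resampled data sets and the results are averaged. \citet{SBWa} proved that bagging stabilizes every algorithm with bounded real outputs. \citet{SBWb} extended this guarantee to Hilbert spaces and, under a finite-dimensional approximation condition, to Banach spaces. More recently, \citet{BS26} treated general perturbations and ensembling schemes for real and Hilbert-valued outputs. All of these results concern linear averages. In this paper we ask which geometric properties of the output space make bagging stable.

\subsection{Problem settings}
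Three kinds of output motivate the question.

\paragraph{Problem setting 1: phylogenetic trees}
Estimated trees are routinely recomputed on bootstrap samples, and the resulting trees must then be summarized. Trees with different topologies cannot be added. They do form a metric space of nonpositive curvature \citep{BHV01}, in which the Fr\'echet mean is a standard summary \citep{BO17}. Is this summary stable, whatever method was used to estimate each tree?

\paragraph{Problem setting 2: covariance matrices and directions}
Positive definite matrices are often compared in the affine-invariant metric, which also has nonpositive curvature \citep{BH06}. An estimated direction lies on a sphere, where curvature is positive. In both cases we would like a guarantee for the intrinsic mean, in the intrinsic metric, at no cost in dimension.

\paragraph{Problem setting 3: posterior densities and coefficient vectors}
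Bagged posteriors \citep{Bu14,HM23} are naturally compared in total variation, and constrained regression coefficients in an $\ell_q$ norm. Here averaging is linear, but the norm is not a Hilbert norm. \citet{SBWb} give a sufficient condition for stability, along with an example in which stability fails. This leaves open both the exact condition and the correct rate.

\subsection{Our contributions}
Write $n$ for the sample size and $p$ for the probability that a given data point appears in a bag. For outputs in a subset $\cw$ of a Hilbert space, the main theorem of \citet{SBWb} bounds the mean-square leave-one-out perturbation by
\begin{equation}\label{eq:sbw}
\beta^2=\frac{\rad^2(\cw)}{n-1}\cdot\frac{p}{1-p}.
\end{equation}
We prove that \eqref{eq:sbw} holds unchanged in every Hadamard space (Theorem~\ref{thm:main}). No bound on dimension, lower bound on curvature, or smoothness is required. For subbagging, we obtain the optimal constant for deleting any number of points (Theorem~\ref{thm:k}). Under a positive curvature bound, we prove stability throughout the range of radii in which it can be guaranteed (Theorem~\ref{thm:cat1}).

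In a Banach space, we show that \eqref{eq:sbw} gives the true worst-case stability, up to absolute constants, once the radius is replaced by a Rademacher average (Theorem~\ref{thm:banach}). We also characterize the output sets for which this quantity vanishes. For all other sets, no rule for combining subsample fits can succeed (Theorem~\ref{thm:dichotomy}).

\paragraph{Outline}
Sections~\ref{sec:framework} and~\ref{sec:bagging} define stability and bagging. Section~\ref{sec:hadamard} contains the results for curved spaces, and Section~\ref{sec:banach} those for Banach spaces. Section~\ref{sec:conclusion} lists what remains open. The proofs are in the Appendix.

\section{Framework: stability and averaging in a metric space}\label{sec:framework}

We use the framework of \citet{SBWb}. An algorithm $\ca$ maps a finite data set $\cd=(Z_1,\dots,Z_n)$ and a random seed $\xi$ to a point $\ca(\cd;\xi)$, measurably in $\xi$. This point lies in a subset $\cw$ of a separable metric space $(\cm,\dd)$. We fix $n\ge2$, and write $\cd^{\setminus i}$ for the data set without $Z_i$.

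\begin{definition}
An algorithm has \emph{mean-square stability} $\beta^2$ if, on every data set $\cd$ of size $n$, its outputs $\hat w$ on $\cd$ and $\hat w^{\setminus i}$ on $\cd^{\setminus i}$ satisfy
\[
\frac1n\sum_{i=1}^n\E_\xi\big[\dd^2(\hat w,\hat w^{\setminus i})\big]\le\beta^2 .
\]
\end{definition}
By Markov's inequality, this implies \emph{tail stability}: $\frac1n\sum_i\PP_\xi\{\dd(\hat w,\hat w^{\setminus i})\ge\eps\}\le\beta^2/\eps^2$ for all $\eps>0$. We therefore state only mean-square bounds.

\subsection{Fr\'echet means}
For a random element $F$ of $\cm$ with finite second moment, the \emph{Fr\'echet mean} and \emph{variance} are
\[
\mean(F)=\mathop{\mathrm{argmin}}_{y\in\cm}\E\,\dd^2(F,y),\qquad \Var(F)=\min_{y\in\cm}\E\,\dd^2(F,y).
\]
If $F$ takes values in $\cw$, then $\Var(F)\le\rad^2(\cw)$, where $\rad(\cw)=\inf_{y\in\cm}\sup_{w\in\cw}\dd(y,w)$.

A \emph{Hadamard space}, or complete $\CAT(0)$ space, is a complete geodesic space whose triangles are at least as thin as Euclidean triangles with the same side lengths \citep{BH99}. Examples include Hilbert spaces, hyperbolic spaces, metric trees, and the spaces of trees and matrices in Problem settings 1 and 2. In a Hadamard space, the Fr\'echet mean exists and is unique \citep{St03}. In a Hilbert space it is the expectation.

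\section{Constructing a bagged algorithm}\label{sec:bagging}

A \emph{bag} $r$ is a finite sequence of indices from $[n]$, and $\cd^r$ is the corresponding data set. Given a resampling distribution $\cq_n$ on bags, let
\[
F=\ca(\cd^r;\xi),\qquad r\sim\cq_n\text{ independent of }\xi,
\]
be the output on one random bag.

\begin{definition}
\emph{Derandomized bagging} returns $\hat w=\mean(F)$. \emph{Bagging with $B$ bags} returns the Fr\'echet mean of the empirical distribution of $B$ independent copies of $F$.
\end{definition}

\emph{Subbagging} draws $m<n$ indices without replacement, and the \emph{bootstrap} draws $m$ indices with replacement. Both satisfy the following conditions, which are those of \citet{SBWb}.

\begin{assumption}\label{asm}
\leavevmode
\begin{enumerate}
\item[(i)] $\cq_n$ is invariant under permutations of $[n]$.
\item[(ii)] $p:=\PP\{i\in r\}<1$.
\item[(iii)] The bag used on $\cd^{\setminus i}$ has the law of $r$ conditional on $i\notin r$.
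\item[(iv)] $\mathrm{Cov}(\one\{i\in r\},\one\{j\in r\})\le0$ for $i\ne j$.
\end{enumerate}
\end{assumption}
By (iii), derandomized bagging on $\cd^{\setminus i}$ returns $\hat w^{\setminus i}=\mean(F\mid i\notin r)$.

\section{Main results for a Hadamard space}\label{sec:hadamard}

Our first result shows that nonpositive curvature is enough for \eqref{eq:sbw}.

\begin{theorem}\label{thm:main}
Let $\cm$ be a separable Hadamard space, and let $\cq_n$ satisfy Assumption~\ref{asm}(i)--(iii). Let $\Lambda$ be the largest eigenvalue of the covariance matrix of $(\one\{i\in r\})_{i\in[n]}$. For every base algorithm and every data set with $\Var(F)<\infty$, derandomized bagging satisfies
\[
\frac1n\sum_{i=1}^n\dd^2(\hat w,\hat w^{\setminus i})\le\frac{\Lambda}{n(1-p)^2}\,\Var(F).
\]
If (iv) also holds, then $\Lambda\le\frac{n}{n-1}p(1-p)$, and derandomized bagging has mean-square stability
\[
\beta^2=\frac{\rad^2(\cw)}{n-1}\cdot\frac{p}{1-p}.
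\]
\end{theorem}

\paragraph{Comparing to prior bounds}
When $\cm$ is a Hilbert space, we recover the theorem of \citet{SBWb}. The eigenvalue form is due to \citet[Section 4.1]{BS26} for real outputs. Both proofs express $\hat w-\hat w^{\setminus i}$ as a covariance and expand a square, so they use $\cq_n$ only through its pairwise inclusion probabilities. Indeed, Barber and Samworth do not need symmetry. No argument of this kind can work in a Hadamard space.

\begin{prop}\label{prop:plane}
Let $Q\ge3$ be a prime power, $n=Q^2+Q+1$ and $m=Q^2$. There is a distribution on bags of size $m$ with the same single and pairwise inclusion probabilities as subbagging, and an algorithm with outputs in a ball of radius $1$ in a Hadamard space, such that for every $i$,
\[
\dd\big(\mean(F),\mean(F\mid i\notin r)\big)\ge\tfrac12 .
\]
\end{prop}
For these parameters, \eqref{eq:sbw} would give $\beta^2=Q/(Q+1)^2\to0$. So the symmetry condition (i) cannot be dropped from Theorem~\ref{thm:main}.

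Our proof works in the tangent cone at $\hat w$, a device used by \citet{LPRS23} under a lower curvature bound. Without a lower bound, the cone has no linear structure. We define a sum of cone elements as a rescaled Fr\'echet mean, and show that deleting one term obeys a one-sided version of the Euclidean identity. Symmetry lets us delete terms one at a time in random order, with no loss in the constant. A duality step, modeled on that of \citet{SBWb}, then gives the theorem.

\subsection{Deleting several points, and optimality}
For $T\subset[n]$, write $\hat w^{\setminus T}$ for the output when the points indexed by $T$ are deleted. For derandomized subbagging with a fixed bag size $m$, this is $\mean(F\mid r\cap T=\emptyset)$.

\begin{theorem}\label{thm:k}
Let $\cm$ be a separable Hadamard space, and let $m,k\ge1$ with $m+k\le n$. Derandomized subbagging with bags of size $m$, so that $p=m/n$, satisfies
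\begin{equation}\label{eq:k}
\binom nk^{-1}\sum_{\#T=k}\dd^2(\hat w,\hat w^{\setminus T})\le\frac{k}{n-k}\cdot\frac{p}{1-p}\,\Var(F)\le\frac{k}{n-k}\cdot\frac{p}{1-p}\,\rad^2(\cw).
\end{equation}
\end{theorem}
The bound grows like $k/n$, whereas repeated use of the triangle inequality would give $k^2/n$. For real outputs, a bound with this growth was obtained by \citet{LB23}.

The constant cannot be improved, even by changing how the fits are combined. Given a deterministic base algorithm $\ca$ with values in a normed space, call a second algorithm an \emph{$m$-aggregate} of $\ca$ if its output always lies in the convex hull of the outputs of $\ca$ on the size-$m$ subsamples of its input. The aggregate may be randomized, and its weights may depend on the data in any way.

\begin{prop}\label{prop:optimal}
For all $m,k\ge1$ with $m+k\le n$, there are a convex set $\cw\subset\R^n$ of positive radius, a base algorithm with values in $\cw$, and a data set on which every $m$-aggregate satisfies
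\[
\binom nk^{-1}\sum_{\#T=k}\|\hat w-\hat w^{\setminus T}\|_2^2\ge\frac{k}{n-k}\cdot\frac{p}{1-p}\,\rad^2(\cw),\qquad p=\frac mn .
\]
\end{prop}

\subsection{Results for a finite number of bags}
To pass to finitely many bags, we need the error of an empirical Fr\'echet mean. The same tools give it with the Euclidean constant.

\begin{theorem}\label{thm:lln}
Let $F_1,\dots,F_B$ be independent copies of a square-integrable random element $F$ of a separable Hadamard space, and let $\hat b$ be their empirical Fr\'echet mean. Then
\[
\E\,\dd^2(\hat b,\mean(F))\le\Var(F)/B .
\]
\end{theorem}
This bound was known under an additional lower curvature bound \citep{LPRS23}, and for the inductive mean in place of $\hat b$ \citep{St03}. In a general Hadamard space, the best bounds we know of lose a factor of up to $2$ \citep{BrS25,RS26}; see also \citet{Es24}. Combining Theorems~\ref{thm:main} and~\ref{thm:lln} by Minkowski's inequality gives the following, however the bags for $\cd$ and $\cd^{\setminus i}$ are coupled.

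\begin{corollary}
In a separable Hadamard space, under Assumption~\ref{asm}, bagging with $B$ bags has mean-square stability
\[
\beta^2=\rad^2(\cw)\left(\sqrt{\frac1{n-1}\cdot\frac p{1-p}}+\frac2{\sqrt B}\right)^2 .
\]
\end{corollary}

\subsection{Positive curvature}
After rescaling, a space with a positive upper curvature bound is $\CAT(1)$, meaning that its triangles are compared with those of the unit sphere. In a complete $\CAT(1)$ space, a distribution on a closed ball of radius $R<\pi/2$ has a unique Fr\'echet mean, which lies in that ball \citep[Theorem B]{Yo16}. Recent work on means in this range includes \citet{BBS26} and \citet{RS26}.

\begin{theorem}\label{thm:cat1}
Let $\cm$ be a separable complete $\CAT(1)$ space, and let $\cw$ lie in a closed ball of radius $R<\pi/2$. Then the inequalities of Theorems~\ref{thm:main} and~\ref{thm:k} hold with $\dd$ replaced on their left-hand sides by $\cos R\cdot\sin(\min\{\dd,\pi/2\})$. In particular, under Assumption~\ref{asm}, derandomized bagging has mean-square stability
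\[
\beta^2=\frac{\pi^2}{\cos^2R}\cdot\frac{R^2}{n-1}\cdot\frac p{1-p}.
\]
Conversely, for all $1\le m<n$ and $0<R<\pi/2$, there is an algorithm with outputs in a cap of radius $R$ on the unit sphere of $\R^n$ for which subbagging gives, for every $i$,
\[
\tan^2\dd(\hat w,\hat w^{\setminus i})=\frac{\tan^2R}{n-1}\cdot\frac p{1-p}.
\]
\end{theorem}
The example shows that the factor $1/\cos^2R$ is needed and that no guarantee survives as $R\to\pi/2$. It also shows that \eqref{eq:sbw} itself fails on caps of every radius when $m<n-1$.

\section{Extension: sharp results for a Banach space}\label{sec:banach}

Now let $\cw$ be a bounded, closed, convex subset of a separable Banach space $\cb$ with dual norm $\|\cdot\|_*$. In this section, derandomized bagging returns the linear average $\hat w=\E F$, as in \citet{SBWb}. Let $\beta_*^2(\cw,\cq_n)$ be the supremum of $\frac1n\sum_i\|\hat w-\hat w^{\setminus i}\|^2$ over all algorithms with values in $\cw$ and all data sets. This is the best guarantee that can be stated for $\cw$ and $\cq_n$.

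\subsection{Theoretical guarantee}
With independent uniform signs $\epsilon_t$, define the \emph{Rademacher radii}
\[
\RR_j(\cw)=\sup\bigg\{\E\sup_{w\in\cw}\sum_{t=1}^j\epsilon_tf_t(w):\ f_1,\dots,f_j\in\cb^*,\ \sum_{t=1}^j\|f_t\|_*^2\le1\bigg\}.
\]
They are nondecreasing in $j$, and $\RR_1(\cw)$ is half the diameter of $\cw$. In a Hilbert space, they are all at most $\rad(\cw)$. They are versions, for a set, of the type constants of Banach space theory \citep{MP76,LT91}, from which we borrow the duality and symmetrization used in the proof.

\begin{theorem}\label{thm:banach}
Let $\cq_n$ satisfy Assumption~\ref{asm}.
\begin{enumerate}
\item[(a)] If $J=\lfloor n\min\{p,1-p\}\rfloor\ge1$, then
\[
\frac1{12}\cdot\frac{\RR_J^2(\cw)}{n}\cdot\frac p{1-p}\ \le\ \beta_*^2(\cw,\cq_n)\ \le\ 15\cdot\frac{\RR_J^2(\cw)}{n}\cdot\frac p{1-p}.
\]
\item[(b)] If $a,c\ge0$ and $\RR_j(\cw)\le a+c\sqrt j$ for all $j$, then
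\[
\beta_*(\cw,\cq_n)\le\big(2a+\RR_1(\cw)\big)\sqrt{\frac1n\cdot\frac p{1-p}}+2cp.
\]
\end{enumerate}
\end{theorem}

\paragraph{Comparing to prior bounds}
\citet[Section 5]{SBWb} assume that $\cw$ has diameter at most $R$, and that each difference $w-w'$ is within $\rho$ of a combination of $K$ fixed unit vectors whose coefficients have $\ell_1$ norm at most $R$. Under that assumption, part (b) gives (see Appendix~\ref{app:examples})
\begin{equation}\label{eq:recover}
\beta_*\le R\Big(\sqrt{2\log(2K)}+\tfrac12\Big)\sqrt{\frac1n\cdot\frac p{1-p}}+\rho p .
\end{equation}
This is smaller than their bound term by term, and has none of its lower-order corrections.

\subsection{Which output sets can be stabilized?}
We say that $\cw$ \emph{$\gamma$-shatters} functionals $f_1,\dots,f_d$ in the unit ball of $\cb^*$ if there are levels $c_1,\dots,c_d\in\R$ with the following property: for each $\eta\in\{\pm1\}^d$, some $w\in\cw$ has $\eta_i(f_i(w)-c_i)\ge\gamma$ for all $i$. Let $\fat_\gamma(\cw)$ be the supremum of all such $d$. This is the dimension that characterizes uniform laws of large numbers \citep{ABCH97}.

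\begin{theorem}\label{thm:dichotomy}
\leavevmode
\begin{enumerate}
\item[(a)] If $\fat_\gamma(\cw)<\infty$ for every $\gamma>0$, then $\beta_*(\cw,\cq_n)\to0$ for every sequence $\cq_n$ satisfying Assumption~\ref{asm} with $n(1-p)\to\infty$.
\item[(b)] If $\fat_\gamma(\cw)=\infty$ for some $\gamma>0$, then for all $1\le m<n$ there is a base algorithm with values in $\cw$ none of whose $m$-aggregates has mean-square stability below $(2\gamma m/n)^2$.
\end{enumerate}
\end{theorem}
Thus, for bags of size $m=\lfloor n/2\rfloor$, either subbagging stabilizes all algorithms with values in $\cw$, or no aggregate does. Approximate finite dimensionality is not necessary. For the unit ball of $\cb$, the condition in (a) says that $\cb^*$ does not contain the spaces $\ell_1^d$ with uniformly bounded distortion. By Theorem~\ref{thm:banach}, the rate for the unit ball is $1/n$, at fixed $p$, exactly when $\cb^*$ has Rademacher type $2$.

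\subsection{Examples}
We return to Problem setting 3. The calculations are in Appendix~\ref{app:examples}.

\paragraph{Problem setting 3(a): total variation}
Suppose that $\cw$ consists of densities $w$ with respect to a probability measure $\nu$, all satisfying $\int w\log w\,\mathrm d\nu\le H$. Then $\RR_j^2\le H/2$, so that
\[
\beta_*^2\le\Big(\sqrt{2H}+\tfrac12\Big)^2\cdot\frac1n\cdot\frac p{1-p}.
\]
A bagged posterior is therefore stable whenever each individual posterior has relative entropy at most $H$ from the prior, with $H$ small compared to $n$. No smoothness is needed.

\paragraph{Problem setting 3(b): $\ell_q$ balls}
For the unit ball of the infinite-dimensional space $\ell_q$, we have $1\le\RR_j^2\le1/(q-1)$ if $1<q\le2$, and $\RR_j^2=j^{1-2/q}$ if $2\le q<\infty$.

\paragraph{Summary of examples}
The table gives orders of magnitude for fixed $p\in(0,1)$ and fixed $q$. Each entry in the last column is both an upper and a lower bound.

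\begin{center}
\begin{tabular}{l|c|c}
Output set $\cw$ & Bound from \citet{SBWb} & Order of $\beta_*^2$\\\hline\hline
Distributions on $K\ge2$ points & $(\log K)/n$ & $\min\{\log K,n\}/n$\\
$L$-Lipschitz densities on $[0,1]$, $L\ge16$ & $\min\{L^{1/2},\log(Ln)\}/n$ & $\min\{\log L,n\}/n$\\
Densities on $[0,1]$ bounded by $M\ge2$ & $M/n$ & $\min\{\log M,n\}/n$\\
Unit ball of $\ell_q$, $1<q<2$ & does not vanish & $1/n$\\
Unit ball of $\ell_q$, $2<q<\infty$ & does not vanish & $n^{-2/q}$
\end{tabular}
\end{center}

\section{Conclusion}\label{sec:conclusion}

The dimension-free stability of bagging does not depend on linear averaging. It holds under nonpositive curvature with the optimal Hilbert constant, and under positive curvature up to the critical radius. In a normed space it is governed, up to absolute constants, by a single Rademacher average of the output set.

Some questions remain. We have not found the exact constants in Theorems~\ref{thm:cat1} and~\ref{thm:banach}, and our Banach space results concern only derandomized bagging. In a Hilbert space, reusing the bags that omit the deleted point reduces the Monte Carlo contribution to $\beta^2$ from order $1/B$ to order $p/B$. We do not know whether the same holds in every Hadamard space.

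\appendix
\section{Proofs for curved spaces}

\subsection{Geometric facts}
We use three standard results.

\paragraph{Variance inequality}
In a Hadamard space, if $F$ is square-integrable and $b=\mean(F)$, then
\begin{equation}\label{eq:varineq}
\E\,\dd^2(F,y)\ge\E\,\dd^2(F,b)+\dd^2(b,y)\quad\text{for all }y
\end{equation}
\citep[Proposition 4.4]{St03}.

\paragraph{Cones}
The Euclidean cone over a metric space $(\Sigma,\angle)$ consists of the points $s\theta$ with $s\ge0$ and $\theta\in\Sigma$, where all points with $s=0$ are identified with an apex $0$. We write
\[
|s\theta|=s,\qquad \ip{s\theta}{t\eta}=st\cos\min\{\angle(\theta,\eta),\pi\},\qquad \dd^2(u,v)=|u|^2+|v|^2-2\ip uv .
\]
The pairing is symmetric and positively homogeneous in each argument, but is not bilinear. The cone is $\CAT(0)$ if and only if $\Sigma$ is $\CAT(1)$ \citep[Theorem II.3.14]{BH99}. A \emph{Hadamard cone} is a Euclidean cone that is a separable Hadamard space.

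\paragraph{Tangent cones}
Let $\cm$ be separable and either $\CAT(0)$ or $\CAT(1)$, and let $b\in\cm$. The cone over the completed space of directions at $b$ is a Hadamard cone \citep[Theorem II.3.19]{BH99}. For $u\in\cm$, with $\dd(b,u)<\pi$ in the $\CAT(1)$ case, let $\log_bu$ be the point of this cone with norm $\dd(b,u)$ in the direction of the geodesic from $b$ to $u$. The map $\log_b$ is continuous. If $\gamma$ is a unit-speed geodesic leaving $b$ in direction $\theta$, the first variation formula gives
\begin{equation}\label{eq:firstvar}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0+}\dd^2(u,\gamma(t))=-2\ip{\log_bu}{\theta}
\end{equation}
\citep[Corollary II.3.6]{BH99}. Finally, $\dd(u,y)$ is at least the third side of the model triangle with sides $\dd(b,u)$ and $\dd(b,y)$ enclosing the angle $\angle_b(u,y)$ \citep[Proposition II.1.7]{BH99}. In the $\CAT(1)$ case this comparison is usually stated for perimeter less than $2\pi$; otherwise it is automatic, since no spherical triangle has larger perimeter than $2\pi$. In the $\CAT(0)$ case it says that $\log_b$ is $1$-Lipschitz.

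\subsection{Sums in a Hadamard cone}
In this subsection all points lie in a Hadamard cone, and $\bar U$ denotes $\mean(U)$.

\begin{lemma}\label{lem:cone}
For all points $u,y,z$ and every square-integrable $U$:
\begin{enumerate}
\item[(a)] $|\ip uy-\ip uz|\le|u|\,\dd(y,z)$;
\item[(b)] $\E\ip Uy\le\ip{\bar U}y$, with equality when $y=\bar U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|\theta|=1$, we have $\ip\theta y=\lim_{s\to\infty}(s-\dd(s\theta,y))$, which is $1$-Lipschitz in $y$. This proves (a).

The point $\bar U$ minimizes $y\mapsto|y|^2-2\E\ip Uy$. Minimizing along the ray through $\bar U$ gives $\E\ip U{\bar U}=|\bar U|^2$, which also holds if $\bar U=0$. Now \eqref{eq:varineq} reads
\[
|y|^2-2\E\ip Uy\ge-|\bar U|^2+\dd^2(\bar U,y)=|y|^2-2\ip{\bar U}y,
\]
which proves (b).
\end{proof}

Given points $v_1,\dots,v_N$ and a set $A\subseteq[N]$, let $S_A$ be $\#A$ times the Fr\'echet mean of the uniform distribution on $(v_i)_{i\in A}$, with $S_\emptyset=0$. By Lemma~\ref{lem:cone}(b),
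\begin{equation}\label{eq:sum}
\sum_{i\in A}\ip{v_i}y\le\ip{S_A}y\quad\text{for all }y,\qquad\sum_{i\in A}\ip{v_i}{S_A}=|S_A|^2 .
\end{equation}

\begin{lemma}\label{lem:step}
If $i\notin A$, then $|S_{A\cup\{i\}}|^2\le|S_A|^2+2\ip{v_i}{S_A}+|v_i|^2$. If $i\in A$, then $|S_{A\setminus\{i\}}|^2\le|S_A|^2-2\ip{v_i}{S_A}+|v_i|^2$.
\end{lemma}
\begin{proof}
Let $S'$ be the sum after adding or deleting $i$, and choose the sign below accordingly. By \eqref{eq:sum} and Lemma~\ref{lem:cone}(a),
\[
|S'|^2=\sum_{j\in A}\ip{v_j}{S'}\pm\ip{v_i}{S'}\le\ip{S_A}{S'}\pm\ip{v_i}{S_A}+|v_i|\,\dd(S_A,S').
\]
Multiply by $2$, and use $2\ip{S_A}{S'}=|S_A|^2+|S'|^2-\dd^2(S_A,S')$ and $2|v_i|\,\dd(S_A,S')\le|v_i|^2+\dd^2(S_A,S')$.
\end{proof}

From now on, $N\ge2$ and $A$ is a random subset of $[N]$ with a permutation-invariant law. Write
\[
q_1=\PP\{1\in A\},\qquad q_2=\PP\{1,2\in A\},\qquad S=S_{[N]},\qquad V=\sum_{i=1}^N|v_i|^2 .
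\]

\begin{lemma}\label{lem:subset}
$\E|S_A|^2\le(q_1-q_2)V+q_2|S|^2$.
\end{lemma}
\begin{proof}
Let $\phi_a$ be the average of $|S_I|^2$ over sets $I$ of size $a$. By conditioning on $\#A$, it suffices to show that
\begin{equation}\label{eq:phi}
\phi_a\le\frac{a(N-a)V+a(a-1)|S|^2}{N(N-1)}.
\end{equation}
This is trivial for $a=0$ and $a=N$. For a set $I$ of size $a\ge2$, sum the deletion inequality of Lemma~\ref{lem:step} over $i\in I$ and use \eqref{eq:sum}:
\[
\sum_{i\in I}|S_{I\setminus\{i\}}|^2\le(a-2)|S_I|^2+\sum_{i\in I}|v_i|^2 .
\]
Averaging over $I$ gives $a\phi_{a-1}\le(a-2)\phi_a+aV/N$. Since $a-2\ge0$ and $(a-2)(N-a)+N-1=(a-1)(N-a+1)$, the bound \eqref{eq:phi} for $a$ implies the bound for $a-1$.
\end{proof}

The covariance matrix of $(\one\{i\in A\})_{i\in[N]}$ has eigenvalues $q_1-q_2$ and $q_1-q_2+N(q_2-q_1^2)$. Let $\Lambda$ be the larger one.

\begin{lemma}\label{lem:key}
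Suppose that $q_1>0$. Let $G$ be a square-integrable random point, with any dependence on $A$, and let $v_i=\mean(G\mid i\in A)$.
\begin{enumerate}
\item[(a)] If $\bar G=0$, then $V\le\Lambda\,\E|G|^2/q_1^2$.
\item[(b)] If $\#A=N-m$ almost surely, where $1\le m<N$, then
\[
\frac VN\le\lambda\,\E|G|^2+(1-\lambda)|\bar G|^2,\qquad\lambda=\frac m{(N-m)(N-1)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $t\ge0$. The equality in Lemma~\ref{lem:cone}(b), followed by \eqref{eq:sum} with $y=G$ and then Lemma~\ref{lem:cone}(a), gives
\[
q_1V=\E\sum_{i\in A}\ip G{v_i}\le\E\ip G{S_A}\le t\,\E\ip GS+\E\big[|G|\,\dd(S_A,tS)\big].
\]
By Lemma~\ref{lem:cone}(b), $\E\ip GS\le|\bar G||S|$. By \eqref{eq:sum}, $\E\ip{S_A}S\ge\E\sum_{i\in A}\ip{v_i}S=q_1|S|^2$. Expanding $\dd^2(S_A,tS)$ and applying Cauchy--Schwarz and Lemma~\ref{lem:subset}, we obtain
\begin{equation}\label{eq:master}
q_1V\le t|\bar G||S|+\sqrt{\E|G|^2}\,\sqrt{(q_1-q_2)V+(q_2-2tq_1+t^2)|S|^2}.
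\end{equation}

For (a), take $t=q_1$. By \eqref{eq:sum}, $|S|\le\sum_i|v_i|$, so $0\le|S|^2\le NV$. The expression under the last square root is then at most $\Lambda V$, and the claim follows.

For (b), we have $\lambda\le1$, $q_2=q_1^2(1-\lambda)$ and $q_1-q_2=Nq_1^2\lambda$. Take $t=q_1(1-\lambda)$, and set $X=V/N$ and $s=|S|/N$. Dividing \eqref{eq:master} by $q_1N$ gives
\[
X\le(1-\lambda)|\bar G|s+\sqrt{\lambda\,\E|G|^2}\,\sqrt{X-(1-\lambda)s^2}.
\]
Bounding each product by half the sum of the squares yields
\[
2X\le(1-\lambda)\big(|\bar G|^2+s^2\big)+\lambda\,\E|G|^2+X-(1-\lambda)s^2,
\]
which is the claim.
\end{proof}

\subsection{From the cone to the space}

\begin{lemma}\label{lem:transfer}
Let $F,F'$ be square-integrable random elements of $\cm$, with Fr\'echet means $b,b'$. Suppose that either
\begin{enumerate}
\item[(H)] $\cm$ is a separable Hadamard space; or
\item[(C)] $\cm$ is a separable complete $\CAT(1)$ space, and $F,F'$ lie in the closed ball with center $o$ and radius $R<\pi/2$.
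\end{enumerate}
Then $\mean(\log_bF)=0$ and $\E|\log_bF|^2=\Var(F)$. Moreover, let $g=|\mean(\log_bF')|$ and $\theta=\dd(b,b')$. Then $\theta\le g$ in case (H), and $\cos R\cdot\sin(\min\{\theta,\pi/2\})\le g$ in case (C).
\end{lemma}
\begin{proof}
Since $b$ minimizes $\E\,\dd^2(F,\cdot)$, \eqref{eq:firstvar} and dominated convergence give $\E\ip{\log_bF}y\le0$ whenever $y$ is the direction of a geodesic. By homogeneity and continuity, this holds for all $y$ in the tangent cone. Taking $y=\mean(\log_bF)$ and using Lemma~\ref{lem:cone}(b) shows that this mean is $0$. The second identity holds because $|\log_bF|=\dd(b,F)$.

\emph{Case (H).} Apply \eqref{eq:varineq} to $F'$, and use that $\log_b$ is $1$-Lipschitz:
\[
\theta^2\le\E\big[\dd^2(F',b)-\dd^2(F',b')\big]\le2\,\E\ip{\log_bF'}{\log_bb'}-\theta^2\le2g\theta-\theta^2 .
\]
Hence $\theta\le g$.

\emph{Case (C).} For $x$ in the ball, define
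\[
\delta_x=\dd(F',x)<\pi,\qquad\omega_x=\frac{\delta_x}{\sin\delta_x}\ge1,\qquad\mu_x=\E[\omega_x\cos\delta_x],\qquad g_x=|\mean(\log_xF')|,
\]
with $\omega_x=1$ if $\delta_x=0$. Then $g_b=g$, and $g_{b'}=0$ by the first part. If $y$ is in the ball and $t=\dd(x,y)$, comparison with the sphere gives
\[
\cos\delta_y\le\cos\delta_x\cos t+\sin\delta_x\sin t\cos\angle_x(F',y).
\]
Multiply by $\omega_x$, take expectations, and use Lemma~\ref{lem:cone}(b):
\begin{equation}\label{eq:sphere}
\E[\omega_x\cos\delta_y]\le\mu_x\cos t+g_x\sin t .
\end{equation}
The claim is trivial if $g\ge\cos R$ or $\theta=0$. So assume that $\theta>0$ and $g=\cos R\sin\varphi$ with $0\le\varphi<\pi/2$.

First take $y=o$ in \eqref{eq:sphere}. This gives $\cos R\le\mu_x\cos t+g_x\sin t$ with $t\le R$. If $g_x<\cos R$, it follows that $\mu_x>0$ and, by Cauchy--Schwarz, that $\mu_x^2\ge\cos^2R-g_x^2$. Therefore $\mu_b+\mu_{b'}\ge\cos R\,(\cos\varphi+1)$.

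Next add the cases $(x,y)=(b,b')$ and $(x,y)=(b',b)$ of \eqref{eq:sphere}. On $[0,\pi)$, the function $\delta/\sin\delta$ increases and $\cos\delta$ decreases, so $(\omega_b-\omega_{b'})(\cos\delta_{b'}-\cos\delta_b)\ge0$. The sum of the two left-hand sides is thus at least $\mu_b+\mu_{b'}$, and we get
\[
(\mu_b+\mu_{b'})(1-\cos\theta)\le g\sin\theta .
\]
Combining the two estimates gives $\tan(\theta/2)\le\sin\varphi/(1+\cos\varphi)=\tan(\varphi/2)$. So $\theta\le\varphi$, as required.
\end{proof}

\subsection{Proofs of the stability guarantees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\log_{\hat w}F$ and $A=\{i:i\notin r\}$, so that $q_1=1-p$. By Lemma~\ref{lem:transfer}, $\bar G=0$, $\E|G|^2=\Var(F)$, and $\dd(\hat w,\hat w^{\setminus i})\le|\mean(G\mid i\in A)|$. Lemma~\ref{lem:key}(a) gives the first claim.

Under (iv), $q_2\le q_1^2$, so $\Lambda=q_1-q_2$. The other eigenvalue is nonnegative, and this rearranges to $(n-1)(q_1-q_2)\le nq_1(1-q_1)$.
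\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $G=\log_{\hat w}F$, $\sigma^2=\Var(F)$ and $v_T=\mean(G\mid r\cap T=\emptyset)$. Let $a_j$ be the average of $|v_T|^2$ over sets $T$ of size $j$. By Lemma~\ref{lem:transfer}, $a_0=0$ and the left-hand side of \eqref{eq:k} is at most $a_k$.

Fix $j<k$ and a set $T$ of size $j$. Conditional on $r\cap T=\emptyset$, the bag is a uniform $m$-subset of the $N=n-j>m$ remaining indices. Lemma~\ref{lem:key}(b) gives
\[
\frac1N\sum_{i\notin T}|v_{T\cup\{i\}}|^2\le\lambda_N\,\E\big[|G|^2\,\big|\,r\cap T=\emptyset\big]+(1-\lambda_N)|v_T|^2,\qquad1-\lambda_N=\frac{N(N-m-1)}{(N-1)(N-m)}\ge0 .
\]
Now average over $T$. Every bag avoids the same number of sets $T$, so the conditional second moments average to $\sigma^2$. Hence $\sigma^2-a_{j+1}\ge(1-\lambda_{n-j})(\sigma^2-a_j)$. The product telescopes:
\[
\sigma^2-a_k\ge\sigma^2\,\frac{n(n-m-k)}{(n-k)(n-m)},\qquad\text{that is,}\qquad a_k\le\sigma^2\,\frac{km}{(n-k)(n-m)}.\qedhere
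\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Let $b=\mean(F)$, and form the sums $S_{[j]}$ from the points $v_j=\log_bF_j$. Since $v_j$ has Fr\'echet mean $0$ and is independent of $S_{[j-1]}$, Lemma~\ref{lem:cone}(b) gives $\E\ip{v_j}{S_{[j-1]}}\le0$. By Lemma~\ref{lem:step} and induction, $\E|S_{[B]}|^2\le B\,\Var(F)$. Finally, Lemma~\ref{lem:transfer}, applied with $F'$ drawn from the empirical distribution, gives $\dd(b,\hat b)\le|S_{[B]}|/B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat1}]
Repeat the proofs of Theorems~\ref{thm:main} and~\ref{thm:k}, using case (C) of Lemma~\ref{lem:transfer}. The value of $\beta^2$ follows from $\Var(F)\le R^2$ and from $\theta\le\pi\sin(\min\{\theta,\pi/2\})$ for $\theta\in[0,\pi]$.

For the example, let $E=\{u\in\R^n:\sum_iu_i=0\}$ and consider the unit sphere of $\R\oplus E$. Take $Z_i=i$. On the bag $r$, with indicator vector $\one_r$, let the algorithm return
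\[
(\cos R,\ \sin R\cdot u_r),\qquad u_r=\frac{\one_r-p\one}{\sqrt{np(1-p)}}.
\]
Let $z_i\in E$ be the unit vector in the direction $\frac1n\one-e_i$. For every bag with $i\notin r$, we have $u_r^\top z_i=\sqrt\lambda$, where $\lambda=\frac1{n-1}\cdot\frac p{1-p}$.

Each Fr\'echet mean is unique, so it is fixed by every coordinate permutation that preserves the corresponding distribution. Hence $\hat w=(1,0)$ and $\hat w^{\setminus i}=(\cos\theta,\sin\theta\cdot z_i)$ for some $\theta$. All outputs with $i\notin r$ are at the same distance from such a point. The cosine of this distance is $\cos R\cos\theta+\sqrt\lambda\sin R\sin\theta$, which is largest when $\tan\theta=\sqrt\lambda\tan R$.
\end{proof}

\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Index the data by the $n$ lines of a projective plane of order $Q$. Choose a point $P$ of the plane uniformly, and let the bag consist of the $Q^2$ lines that miss $P$. A given line is omitted with probability $(Q+1)/n$. Two given lines are both omitted with probability $1/n=\frac{(Q+1)Q}{n(n-1)}$. These are the probabilities for subbagging.

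Let $\Sigma$ be the point--line incidence graph, with edges of length $\pi/3$. Its shortest cycles have length $2\pi$, so it is $\CAT(1)$ \citep[Examples II.1.15]{BH99}, and the cone over $\Sigma$ is a Hadamard cone. The bag determines $P$. Let the algorithm return the unit vector $F$ in direction $P$.

Every $\theta\in\Sigma$ lies on an edge incident to some line. The $Q^2$ points off that line are at distance at least $2\pi/3$ from $\theta$. Thus $n\,\E\ip F\theta\le Q+1-Q^2/2<0$, and so $\mean(F)=0$. Conditional on $i\notin r$, the point $P$ lies on line $i$, so $F$ makes an angle of $\pi/3$ with the direction of that line. Lemma~\ref{lem:cone}(b) now gives $|\mean(F\mid i\notin r)|\ge1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Take $Z_i=i$ and $\cw=\{w\in[0,1]^n:\sum_iw_i=m\}$. Using the center $p\one$, we see that $\rad^2(\cw)\le m(n-m)/n$. On a subsample of size $m$, let the base algorithm return its indicator vector.

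For any $m$-aggregate, $\hat w$ and $\hat w^{\setminus T}$ lie in $\cw$, and $\hat w^{\setminus T}$ vanishes on $T$. Let $s_T=\sum_{i\in T}\hat w_i$. The coordinates of $\hat w-\hat w^{\setminus T}$ sum to $s_T$ on $T$ and to $-s_T$ off $T$, so
\[
\|\hat w-\hat w^{\setminus T}\|_2^2\ge s_T^2\Big(\frac1k+\frac1{n-k}\Big).
\]
The average of $s_T$ over $T$ is $km/n$. By Jensen's inequality, the average squared distance is at least
\[
\frac{km^2}{n(n-k)}=\frac k{n-k}\cdot\frac p{1-p}\cdot\frac{m(n-m)}n.\qedhere
\]
\end{proof}

\section{Proofs for Banach spaces}

Write $x_i=\one\{i\in r\}$, $\RR_j=\RR_j(\cw)$ and $\RR_0=0$. For $f\in\cb^*$, let $h(f)=\sup_{w\in\cw}f(w)$. The function $h$ is subadditive and positively homogeneous.

\subsection{Proof of the two-sided bound}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
\emph{Step 1: an exact formula.}
We have $(1-p)(\hat w-\hat w^{\setminus i})=\E[(x_i-p)F]$. By duality,
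\[
(1-p)\Big(\sum_i\|\hat w-\hat w^{\setminus i}\|^2\Big)^{1/2}=\sup_f\,\E\sum_i(x_i-p)f_i(F),
\]
where the supremum is over $f_1,\dots,f_n\in\cb^*$ with $\sum_i\|f_i\|_*^2\le1$. On the data set $Z_i=i$, an algorithm can make $F$ an arbitrary $\cw$-valued function of $x$, and $x$ takes finitely many values. Maximizing over $F$ therefore gives
\begin{equation}\label{eq:exact}
\sqrt n\,(1-p)\,\beta_*=\sup_f\,\E\,h\Big(\sum_i(x_i-p)f_i\Big).
\end{equation}

\emph{Step 2: upper bounds.}
Fix $f$ as above. Let $\hat p=\frac1n\sum_ix_i$, and let $x'$ be obtained from $x$ by an independent uniform permutation of the coordinates. Then $\E[x_i'\mid x]=\hat p$. With $u=\sum_if_i$, subadditivity and Jensen's inequality give
\[
\E\,h\Big(\sum_i(x_i-p)f_i\Big)\le\E\,h\Big(\sum_i(x_i-x_i')f_i\Big)+\E\,h\big((\hat p-p)u\big).
\]
Since $\hat p-p$ has mean zero, the last term equals $\frac12\big(h(u)+h(-u)\big)\,\E|\hat p-p|$. This is at most $\RR_1\|u\|_*\sqrt{\Var(\hat p)}$. We have $\|u\|_*\le\sqrt n$, and $\Var(\hat p)\le p(1-p)/n$ by (iv). So the last term is at most $\RR_1\sqrt{p(1-p)}$.

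The vector $x-x'$ is exchangeable, and has the same number $N$ of entries equal to $+1$ and to $-1$. Moreover,
\[
\E N=n\,\E[\hat p(1-\hat p)]\le np(1-p).
\]
Given $N$, the sum $\sum_i(x_i-x_i')f_i$ has the law of $\sum_{t\le N}\epsilon_t(f_{I_t}-f_{I_t'})$, where $I_1,I_1',\dots,I_N,I_N'$ are distinct uniformly random indices, independent of the signs. Split this into two sums. Conditional on $N$, each contributes at most $\RR_N\,\E\big[(\sum_{t\le N}\|f_{I_t}\|_*^2)^{1/2}\mid N\big]\le\RR_N\sqrt{N/n}$. Hence
\begin{equation}\label{eq:upper}
\sqrt n\,(1-p)\,\beta_*\le2\,\E\big[\RR_N\sqrt{N/n}\big]+\RR_1\sqrt{p(1-p)}.
\end{equation}
Substituting $\RR_N\le a+c\sqrt N$ proves (b).

For (a), splitting $N$ functionals into groups of at most $J$ and applying Cauchy--Schwarz shows that $\RR_N\le\RR_J\sqrt{\lceil N/J\rceil}$. Since $\E N<J+1$, we have $\E\lceil N/J\rceil\le(\E N+J-1)/J\le2$. By Cauchy--Schwarz again, the right-hand side of \eqref{eq:upper} is at most $(2\sqrt2+1)\RR_J\sqrt{p(1-p)}$. Finally, $(2\sqrt2+1)^2<15$.

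\emph{Step 3: the lower bound.}
Let $s=\min\{p,1-p\}$, and let $\ell\ge1$ be the largest integer with $(2\ell-1)s\le1/2$. Then $1/6<\ell s\le1/2$. In particular $2\ell J\le n$, so we can choose disjoint blocks $I_t^+,I_t^-\subset[n]$ of size $\ell$ for $t\le J$.

Given $g_1,\dots,g_J$ with $\sum_t\|g_t\|_*^2\le1$, set $f_i=\pm g_t/\sqrt{2\ell}$ for $i\in I_t^\pm$, and $f_i=0$ for all other $i$. Then $\sum_i\|f_i\|_*^2\le1$, and
\[
\sum_i(x_i-p)f_i=\frac1{\sqrt{2\ell}}\sum_tD_tg_t,\qquad D_t=\sum_{i\in I_t^+}x_i-\sum_{i\in I_t^-}x_i .
\]
Exchanging $I_t^+$ with $I_t^-$ preserves the law of $x$. So $(D_t)_t$ has the law of $(\epsilon_t|D_t|)_t$ with independent signs, and all the $|D_t|$ have the same mean. Applying Jensen's inequality conditionally on the signs, and maximizing over the $g_t$, we deduce from \eqref{eq:exact} that
\[
\sqrt n\,(1-p)\,\beta_*\ge\frac{\E|D_1|}{\sqrt{2\ell}}\,\RR_J .
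\]
Let $Y$ count the indices $i\in I_1^+\cup I_1^-$ with $x_i=1$ if $p\le1/2$, or with $x_i=0$ if $p>1/2$. Then $|D_1|\ge\one\{Y=1\}\ge Y-Y(Y-1)$. By (iv),
\[
\E|D_1|\ge2\ell s-2\ell(2\ell-1)s^2\ge\ell s .
\]
Thus $\E|D_1|/\sqrt{2\ell}\ge\sqrt{s/12}\ge\sqrt{p(1-p)/12}$, which completes the proof.
\end{proof}

\subsection{Proof of the characterization}
We use Theorem~1 of \citet{MV03}. It states that, for absolute constants $C_0,c_0>0$, any class of functions bounded by $1$, any probability measure $\mu$ and any $0<\tau<1$, every $\tau$-separated subset of the class in $L_2(\mu)$ has at most $(2/\tau)^{C_0\fat_{c_0\tau}}$ elements.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) After rescaling, $\cw$ lies in the unit ball, and we regard it as a class of functions on the unit ball of $\cb^*$. Take $f_t=a_tu_t$ for $t\le j$, with $\|u_t\|_*=1$, $a_t\ge0$ and $\sum_ta_t^2=1$. Let $\mu=\sum_ta_t^2\delta_{u_t}$. A maximal $\tau$-separated subset of $\cw$ in $L_2(\mu)$ is a $\tau$-net. Its size is at most a finite number $N_\tau$ that does not depend on $j$ or on the $f_t$.

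Replacing $w$ by its nearest net point changes $\sum_t\epsilon_tf_t(w)$ by at most $\tau\sqrt j$, by Cauchy--Schwarz. At each net point, the sum is sub-Gaussian with variance proxy $1$. Hence $\RR_j\le\sqrt{2\log N_\tau}+\tau\sqrt j$ for all $j$. Theorem~\ref{thm:banach}(b) gives $\limsup_n\beta_*\le2\tau$, and $\tau$ is arbitrary.

(b) Suppose that $\cw$ $\gamma$-shatters $f_1,\dots,f_n$ at levels $c_1,\dots,c_n$. Consider the convex hull of the images of the $2^n$ witnesses under $w\mapsto(f_i(w)-c_i)_{i\in[n]}$. Its support function at any $a\in\R^n$ is at least $\gamma\|a\|_1$, so it contains $[-\gamma,\gamma]^n$. For each $m$-subset $I$ we can therefore choose $w_I\in\cw$ with
\[
f_i(w_I)=c_i-\gamma+2\gamma\one\{i\in I\}\quad\text{for all }i.
\]
Take $Z_i=i$, and let the base algorithm return $w_I$ on the subsample $I$. Every $m$-aggregate has $f_i(\hat w^{\setminus i})=c_i-\gamma$ and $\sum_i(f_i(\hat w)-c_i+\gamma)=2\gamma m$. Hence $\sum_i\|\hat w-\hat w^{\setminus i}\|\ge2\gamma m$, and Jensen's inequality finishes the proof.
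\end{proof}

\subsection{Calculations for the examples}\label{app:examples}
Throughout, $\sum_{t\le j}\|f_t\|_*^2\le1$ and $X=\sum_t\epsilon_tf_t$.

\paragraph{The bound \eqref{eq:recover}}
Let $v_1,\dots,v_K$ be the given unit vectors. By symmetry of $X$,
\[
2\,\E\,h(X)=\E\sup_{w,w'\in\cw}X(w-w')\le R\,\E\max_{l\le K}|X(v_l)|+\rho\sum_t\|f_t\|_*\le R\sqrt{2\log(2K)}+\rho\sqrt j .
\]
Now apply Theorem~\ref{thm:banach}(b), with $\RR_1\le R/2$.

\paragraph{Total variation}
Here $\|w\|=\frac12\int|w|\,\mathrm d\nu$ and $\|f\|_*=2\|f\|_\infty$. For $\tau>0$, the variational formula for relative entropy gives $\tau\int Xw\,\mathrm d\nu\le H+\log\int e^{\tau X}\mathrm d\nu$ for all $w\in\cw$. Pointwise, $\E e^{\tau X}\le e^{\tau^2/8}$. By Jensen's inequality, $\RR_j\le H/\tau+\tau/8$, and optimizing over $\tau$ gives $\RR_j^2\le H/2$. Also $\RR_j^2\le j\RR_1^2\le j/4$.

For a lower bound, suppose that $\cw$ contains $K\ge2$ densities with disjoint supports, and let $d=\min\{j,\lfloor\log_2K\rfloor\}$. Index $2^d$ of them by $\eta\in\{\pm1\}^d$. For $t\le d$, let $f_t$ equal $\eta_t/(2\sqrt d)$ on the support of density $\eta$, and $0$ off these supports. This choice shows that $\RR_j^2\ge d/4$.

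For distributions on $K$ points, take $\nu$ uniform and $H=\log K$. For densities bounded by $M$, take $H=\log M$, and use uniform densities on $K=\lfloor M\rfloor$ disjoint intervals.

An $L$-Lipschitz density on $[0,1]$ with maximum $M$ takes the value $1$ somewhere. Integrating between that point and the maximizer gives $(M-1)^2/(2L)\le1$, so we may take $H=\log(1+\sqrt{2L})$. For the lower bound, use triangular densities on $K=\lfloor\sqrt L/2\rfloor$ disjoint intervals of length $1/K$. Their slopes are $\pm4K^2$, and $4K^2\le L$.

\paragraph{$\ell_q$ balls}
Let $q'=q/(q-1)$, so that $h(X)=\|X\|_{q'}$. If $q\le2$, Khintchine's and Minkowski's inequalities give $\E\|X\|_{q'}\le\sqrt{q'-1}=(q-1)^{-1/2}$, while $\RR_j\ge\RR_1=1$. If $q\ge2$, then $q'\le2$, and working coordinatewise gives
\[
\E\|X\|_{q'}^{q'}\le\sum_t\|f_t\|_{q'}^{q'}\le j^{1-q'/2}.
\]
So $\RR_j\le j^{1/2-1/q}$, with equality for $f_t=e_t/\sqrt j$.

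\end{document}
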